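\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{coragain}{Corollary~\ref{cor:whitehead}}
\newtheorem*{mazuragain}{Theorem~\ref{thm:mazur}}

\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}
\title{On summands generated by cable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feller--Park--Ray that the $(2^i,1)$--cables of a knot with $\tau$--invariant and concordance genus equal to one freely generate a summand of the smooth concordance group. The proof needs no Floer-theoretic cabling formula and no computation of the knot Floer complex of a cable. These are replaced by one rational homology cobordism, used twice.
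\end{abstract}
\maketitle

\section{Introduction}
Oriented knots in $S^3$ are \emph{smoothly concordant} when they are the two ends of a smooth annulus in $S^3\times[0,1]$. Connected sum makes the set of concordance classes into an abelian group $\cC$, in which the inverse of $K$ is its reversed mirror image $-K$. The knots that bound locally flat disks in $B^4$ are called \emph{topologically slice}, and they determine a subgroup $\cT\subset\cC$. We write $g(K)$ for the Seifert genus of $K$, $g_4(K)$ for its smooth slice genus, and $g_c(K)$ for the least Seifert genus in its concordance class.

A \emph{pattern} is a knot $P\subset S^1\times D^2$, and its class in $H_1(S^1\times D^2)=\Z$ is its \emph{winding number}. Identifying the solid torus with a $0$--framed neighborhood of $K$ turns $P$ into the \emph{satellite} $P(K)$, whose concordance class depends only on that of $K$. When $P$ is the $(p,q)$ torus knot, with winding number $p$, we obtain the \emph{cable} $K_{p,q}$.

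Ozsv\'ath, Stipsicz, and Szab\'o~\cite{OSS17} attach to each knot a piecewise linear function $\Upsilon_K$, whose changes of slope give homomorphisms $\cC\to\Z$. Feller, Park, and Ray used these to obtain the following results, and our aim is to give a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{FPR19}}]\label{thm:main}
If $\tau(K)=g_c(K)=1$, then the cables $K_{2^i,1}$, $i\geq0$, freely generate a direct summand of $\cC$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.2]{FPR19}}]\label{cor:whitehead}
If $D$ is the positive untwisted Whitehead double of a knot with $\tau>0$, then the cables $D_{2^i,1}$, $i\geq0$, freely generate a direct summand of $\cT$.
\end{corollary}

The proof in~\cite{FPR19} rests on two cabling theorems. One is Chen's inequality for $\Upsilon$~\cite{Che21}, obtained by analyzing Heegaard diagrams of cables. The other is Hom's formula for $\tau$ in terms of $\varepsilon$~\cite{Hom14}, obtained from bordered Floer homology. A second proof, which even covers all $(p,1)$--cables, comes from combining Sato's classification of genus one knots up to $\nu^+$--equivalence~\cite{Sat19} with the work of Kim--Park~\cite{KP18}. It requires a partial determination of the full knot Floer complexes of the cables of the trefoil, again starting from a bordered computation. Summands generated by cables can also be detected by the homomorphisms of~\cite{DHST21} together with the immersed curve cabling theorem of~\cite{HW23}.

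We use none of these results, and the facts we take from Floer theory make no reference to satellites. In Section~\ref{sec:satellites}, a product cobordism gives the inequality
\[
\Upsilon_{A_{p,1}}(t)-\Upsilon_{B_{p,1}}(t)\geq-2V_0(A\cs -B)
\]
for all knots $A$ and $B$. In Section~\ref{sec:cables} we apply it twice. Comparing $K$ with the trefoil gives the initial slope of $\Upsilon_{K_{p,1}}$. Comparing $K$ with $-K$ shows that the slope changes no later than $t=\frac{2}{p+1}$, because Rasmussen's bound $V_0\leq\lceil g_4/2\rceil$ is the same for $K\cs K$ as for $K$. Theorem~\ref{thm:main} follows directly.

The comparison with $-K$ is the step that replaces the cabling computations, and we have not seen it elsewhere. The other steps have precedents, although we prove them all here. Proposition~\ref{prop:compare} is implicit in the proof of~\cite[Theorem B]{KP18}, which uses a cobordism of Cochran--Franklin--Hedden--Horn~\cite{CFHH13}. Lemma~\ref{lem:trefoil} is an elementary part of Sato's classification. The passage from first singularities to a summand follows~\cite{OSS17}, \cite{FPR19}, and~\cite[Section 4.2]{Che21}.

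In Section~\ref{sec:mazur} we note that the same estimates recover another theorem of~\cite{FPR19}, now without A.~Levine's computation of $\tau$ for Mazur satellites~\cite{Lev16}.

\begin{theorem}[{\cite[Theorem 1.4]{FPR19}}]\label{thm:mazur}
Let $M$ be the Mazur pattern. There is a sequence of topologically slice knots whose image under $M^r$ generates a subgroup of $\cT$ of infinite rank for every $r\geq0$.
\end{theorem}

\section{Preliminaries}

Let $C(J)$ denote the knot Floer complex $CFK^\infty(J)$ over $\F_2[U,U^{-1}]$~\cite{OS04}. It has a graded $\F_2$--basis whose elements are placed at points $(i,j)\in\Z^2$, and the differential increases neither coordinate. The complex may be chosen to lie in the strip $|i-j|\leq g(J)$. Connected sum corresponds to tensor product, under which positions add. A \emph{generating cycle} is a cycle representing the non-zero class in $H_0(C(J))\cong\F_2$. We use the following standard descriptions of $\Upsilon$ (see~\cite{Liv17}) and of the non-negative integer $V_0$ (see~\cite{NW15}):
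\begin{align*}
-\Upsilon_J(t)&=\min\{s : \text{some generating cycle is supported in } (2-t)i+tj\leq s\},\\
V_0(J)&=\min\{n : \text{some generating cycle is supported in } i,j\leq n\}.
\end{align*}
Here $t\in[0,2]$. The quadrant $i,j\leq n$ lies in the half-plane with $s=2n$, which gives the well-known inequality
\begin{equation}\label{eq:V0}
\Upsilon_J(t)\geq-2V_0(J).
\end{equation}

Write $\Delta\Upsilon_J'(t)$ for the right-hand slope of $\Upsilon_J$ at $t\in(0,2)$ minus the left-hand slope, and call $t$ a \emph{singularity} if this is non-zero. The next proposition lists the general facts that we quote.

\begin{proposition}\label{prop:facts}
The following hold for knots in $S^3$.
\begin{enumerate}
\item \cite[Section 1]{OSS17} The map $J\mapsto\Upsilon_J$ is a homomorphism from $\cC$ to the continuous piecewise linear functions on $[0,2]$ with finitely many singularities. We have $\Upsilon_J(t)=\Upsilon_J(2-t)$, and $\Upsilon_J(t)=-\tau(J)t$ for small $t$.
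\item \cite[Theorem 1.13, Proposition 1.7]{OSS17} The slopes of $\Upsilon_J$ lie in $[-g(J),g(J)]$, and $t\,\Delta\Upsilon_J'(t)\in2\Z$ for all $t$.
\item \cite[Proposition 1.10]{OSS17} If changing one positive crossing of $J_+$ gives $J_-$, then $0\leq\Upsilon_{J_-}(t)-\Upsilon_{J_+}(t)\leq t$ on $[0,1]$.
\item \cite[Corollary 11]{Liv04} If $J$ is the closure of an $n$--strand braid of writhe $w>0$, then $2\tau(J)\geq w-n+1$.
\item \cite[Theorem 2.3]{Ras04} $V_0(J)\leq\lceil g_4(J)/2\rceil$.
\item \cite{OS03,NW15,LR14} If the $0$--surgeries $S^3_0(J)$ and $S^3_0(J')$ are joined by a rational homology cobordism that has a spin$^c$ structure with torsion first Chern class, then $V_0(J)=V_0(J')$.
\end{enumerate}
\end{proposition}

Item (6) is the invariance of the correction term $d_{1/2}$ under such cobordisms~\cite[Proposition 4.5]{LR14}, since $d_{1/2}(S^3_0(J))=\frac12-2V_0(J)$ by~\cite[Proposition 4.12]{OS03} and~\cite[Proposition 1.6]{NW15}.

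\section{Non-zero winding number satellites}\label{sec:satellites}

\begin{proposition}[cf.\ \cite{KP18}]\label{prop:compare}
Let $P$ be a pattern of winding number $w\neq0$. For all knots $A$ and $B$ and all $t\in[0,2]$,
\[
\Upsilon_{P(A)}(t)-\Upsilon_{P(B)}(t)\geq-2V_0(A\cs-B).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:V0} and additivity, it suffices to show that $V_0(P(A)\cs-P(B))=V_0(A\cs-B)$. We construct a cobordism as in Proposition~\ref{prop:facts}(6).

Let $E_J$ be the exterior of $J$, with boundary identified with $T^2$ by the meridian and Seifert longitude. The exterior of $A\cs-B$ consists of $E_A$ and $-E_B$ glued along a meridional annulus, and the $0$--framed filling joins the two remaining annuli. Thus
\begin{equation}\label{eq:surgery}
Y:=S^3_0(A\cs-B)=E_A\cup(T^2\times I)\cup-E_B.
\end{equation}
Let $X$ be the exterior of $P$ in the solid torus, with outer boundary $\Sigma=T^2$ and inner boundary $\Sigma'$. Then $E_{P(J)}=E_J\cup_\Sigma X$, and the meridian and Seifert longitude on $\Sigma'$ do not depend on $J$. Form $W$ by attaching $X\times I$ to $Y\times[0,1]$, identifying $\Sigma\times I$ with the copy of $T^2\times I$ in $Y\times\{1\}$. This is a cobordism from $Y$ to
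\[
Y'=(E_A\cup X)\cup(\Sigma'\times I)\cup-(E_B\cup X),
\]
which is $S^3_0(P(A)\cs-P(B))$ by~\eqref{eq:surgery} applied to $P(A)$ and $P(B)$.

The group $H_2(X)\cong\Z$ is generated by $\Sigma$. The group $H_1(X)$ has a basis consisting of the longitude of $\Sigma$ and the meridian $m$ of $P$, and the meridian of $\Sigma$ represents $wm$. As $w\neq0$, we get $H_*(W,Y;\Q)\cong H_*(X,\Sigma;\Q)=0$. By duality $H_*(W,Y';\Q)=0$ too, so $W$ is a rational homology cobordism.

Finally, $H^3(W,Y;\Z)\cong H^3(X,\Sigma;\Z)\cong H_0(X,\Sigma';\Z)=0$, so $H^2(W;\Z)\to H^2(Y;\Z)$ is onto. Since oriented $4$--manifolds are spin$^c$, the torsion spin$^c$ structure of $Y$ extends over $W$. The extension is torsion because $H^2(W;\Q)\to H^2(Y;\Q)$ is injective.
\end{proof}

\section{Cable knots}\label{sec:cables}

Let $R$ denote the right-handed trefoil. The complex $C(R)$ is generated by cycles $a$ at $(0,1)$ and $b$ at $(1,0)$, both of grading zero, and an element $c$ at $(1,1)$ with $\partial c=a+b$.

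\begin{lemma}[cf.\ \cite{Sat19}]\label{lem:trefoil}
If $\tau(K)=g(K)=1$, then $V_0(R\cs-K)=0$.
\end{lemma}

\begin{proof}
For small $t>0$ we have $\Upsilon_{-K}(t)>0$, so $C(-K)$ has a generating cycle $z$ supported in $(2-t)i+tj<0$. A lattice point of this half-plane with $|i-j|\leq1$ has $i,j\leq0$ and is not the origin. Hence $z=x+y$, with $x$ supported in $\{i\leq0,\ j\leq-1\}$ and $y$ in $\{i\leq-1,\ j\leq0\}$. The chain $\partial x=\partial y$ is supported in both regions, and so in $\{i,j\leq-1\}$. It follows that
\[
a\otimes z+\partial(c\otimes y)=a\otimes x+b\otimes y+c\otimes\partial y
\]
is a generating cycle of $C(R)\otimes C(-K)$ supported in $\{i,j\leq0\}$.
\end{proof}

\begin{proposition}\label{prop:cable}
If $\tau(K)=g(K)=1$ and $p\geq1$, then
\begin{enumerate}
\item $\tau(K_{p,1})=g(K_{p,1})=p$, and
\item $2\Upsilon_{K_{p,1}}(t)\geq-2-(p-1)t$ on $[0,1]$.
\end{enumerate}
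\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:trefoil}, Proposition~\ref{prop:compare} with $(A,B)=(R,K)$ gives $\Upsilon_{R_{p,1}}\geq\Upsilon_{K_{p,1}}$. Thus $\tau(R_{p,1})\leq\tau(K_{p,1})$. To present $R_{p,1}$ as a closed braid, replace each strand of the $2$--braid $\sigma_1^3$ by $p$ parallel strands and append $(\sigma_1\cdots\sigma_{p-1})^{1-3p}$. The result has $2p$ strands and writhe $3p^2+(1-3p)(p-1)=4p-1$, so $\tau(R_{p,1})\geq p$ by Proposition~\ref{prop:facts}(4). On the other hand, $p$ parallel genus one Seifert surfaces for $K$, joined by $p-1$ bands, form a genus $p$ Seifert surface for $K_{p,1}$. Hence $p\leq\tau(K_{p,1})\leq g(K_{p,1})\leq p$.

(2) Since $g_4(K\cs K)\leq2$, Proposition~\ref{prop:facts}(5) gives $V_0(K\cs K)\leq1$. Apply Proposition~\ref{prop:compare} with $(A,B)=(K,-K)$. As $(-K)_{p,1}=-(K_{p,-1})$, we obtain
\[
\Upsilon_{K_{p,1}}(t)+\Upsilon_{K_{p,-1}}(t)\geq-2.
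\]
The $(p,1)$ and $(p,-1)$ patterns are the closures of $\sigma_1\cdots\sigma_{p-1}$ and $\sigma_1^{-1}\cdots\sigma_{p-1}^{-1}$, so they differ by $p-1$ crossing changes. By Proposition~\ref{prop:facts}(3), $\Upsilon_{K_{p,-1}}(t)\leq\Upsilon_{K_{p,1}}(t)+(p-1)t$ on $[0,1]$, and (2) follows.
\end{proof}

We can now prove the first two results of the introduction, which we restate.

\begin{mainagain}
If $\tau(K)=g_c(K)=1$, then the cables $K_{2^i,1}$, $i\geq0$, freely generate a direct summand of $\cC$.
\end{mainagain}

\begin{proof}
Concordant knots have concordant cables, so we may assume that $g(K)=1$. By Proposition~\ref{prop:cable}(1), $\Upsilon_{K_{p,1}}$ starts with slope $-p$. By symmetry it has a first singularity $t_p\in(0,1]$. Substituting $\Upsilon_{K_{p,1}}(t_p)=-pt_p$ into Proposition~\ref{prop:cable}(2) gives $t_p\leq\frac{2}{p+1}$.

Let $\delta_p$ be the change of slope at $t_p$. By Proposition~\ref{prop:facts}(2), all slopes lie in $[-p,p]$, so $0<\delta_p\leq2p$, and $t_p\delta_p$ is an even integer. Since $0<t_p\delta_p\leq\frac{4p}{p+1}<4$, we conclude that
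\begin{equation}\label{eq:first}
t_p\delta_p=2\qquad\text{and}\qquad\frac1p\leq t_p\leq\frac{2}{p+1}.
\end{equation}
In particular $t_{2p}\leq\frac{2}{2p+1}<\frac1p\leq t_p$, so the numbers $s_i=t_{2^i}$ strictly decrease. Define
\[
\lambda\colon\cC\to\bigoplus_{i\geq0}\Z,\qquad \lambda(J)=\Bigl(\tfrac12\,s_i\,\Delta\Upsilon_J'(s_i)\Bigr)_{i\geq0}.
\]
By Proposition~\ref{prop:facts}(1) and (2), the entries are integers, only finitely many are non-zero, and $\lambda$ is a homomorphism. The $k$th entry of $\lambda(K_{2^k,1})$ is $1$ by~\eqref{eq:first}. The later entries vanish, because $s_k$ is the first singularity of $\Upsilon_{K_{2^k,1}}$. These vectors therefore form a basis of $\bigoplus_{i\geq0}\Z$. Hence the cables freely generate a subgroup $F$ that $\lambda$ maps isomorphically onto $\bigoplus_{i\geq0}\Z$, and $\cC=F\oplus\ker\lambda$.
\end{proof}

By~\eqref{eq:first}, the same proof works for any sequence of positive integers with $p_{i+1}\geq2p_i$ in place of the powers of two.

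\begin{coragain}
If $D$ is the positive untwisted Whitehead double of a knot with $\tau>0$, then the cables $D_{2^i,1}$, $i\geq0$, freely generate a direct summand of $\cT$.
\end{coragain}

\begin{proof}
We have $\tau(D)=g(D)=1$ by~\cite{Hed07}, so Theorem~\ref{thm:main} applies. Each $D_{p,1}$ has Alexander polynomial one and is therefore topologically slice~\cite{FQ90}. Thus $F\subset\cT$, and $\cT=F\oplus(\cT\cap\ker\lambda)$.
\end{proof}

\section{Winding number one satellites}\label{sec:mazur}

We need two features of the Mazur pattern $M$, drawn in~\cite[Figure 2]{FPR19}. It takes the unknot to the unknot, and so preserves $\cT$. Also, one crossing change turns it into the core of the solid torus.

\begin{mazuragain}
There is a sequence of topologically slice knots whose image under $M^r$ generates a subgroup of $\cT$ of infinite rank for every $r\geq0$.
\end{mazuragain}

\begin{proof}
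Take the knots $D_{p,1}$, $p\geq1$, with $D$ as above. Fix $r$ and put $L_p=M^r(D_{p,1})$. As in~\cite{FPR19}, we use that $L_p$ and $D_{p,1}$ differ by $r$ crossing changes, so that their Upsilon functions differ by at most $rt$ on $[0,1]$. Proposition~\ref{prop:cable} then gives
\[
\tau(L_p)\geq p-r\qquad\text{and}\qquad2\Upsilon_{L_p}(t)\geq-2-(p-1+2r)t\quad\text{on }[0,1].
\]
If $\Upsilon_{L_p}$ is linear on $[0,t]$ with $t\leq1$, these inequalities force $(p+1-4r)t\leq2$. Letting $p$ grow, we see that the functions $\Upsilon_{L_p}$ have singularities arbitrarily close to $0$. If the $L_p$ generated a group of finite rank, these functions would be rational linear combinations of finitely many of them, and all their singularities would lie in one finite subset of $(0,2)$. Hence the rank is infinite.
\end{proof}

\end{document}
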